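\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\eps{\varepsilon}
\def\rem{\noindent{\bf Remark. }}

\begin{document}
\title{From Beta matrices to sticky flows: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small
A short proof is given of the theorem of Le Jan and Lemaire according to
which products of Beta matrices converge to the Brownian sticky flow on the
circle. It rests on an exact description of one stationary step of the
$n$-point motion: the points are grouped by an Ewens random partition, and the
groups move as independent simple random walks. Together with an
equicontinuity bound, this gives the uniform convergence of the $n$-point
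semigroups, from which all the assertions of the theorem follow directly.
}\end{quote}
\vskip10pt
\noindent{\bf Keywords~:} Beta matrices, sticky flows, Ewens partitions, Polya
urns, Dirichlet forms, Feller semigroups.
\medskip

\noindent{\bf MSC classifications~:} 60J27, 60J35, 60G09, 60K37

\section{Introduction}
In \cite{LR2,LR3}, Le Jan and Raimond constructed the Brownian sticky flows on
the circle from the Dirichlet forms of their $n$-point motions. In \cite{LL},
Le Jan and Lemaire proved that these flows are limits of products of
independent Beta matrices. They estimate the invariant measures and the
generators on each diagonal, and obtain the weak convergence of interpolated
resolvents in the Dirichlet space. They then pass to the semigroups by
spectral measures, and reach general initial laws by cutting out the diagonals
and smoothing.

A second approach, on the line, is due to Howitt and Warren \cite{HW}; a
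simplified version of their convergence proof is in
\cite[appendix A]{SSS}. It covers far more general environments. However, it
depends on the uniqueness theorem for a singular martingale problem
\cite[sections 3--5 and 7]{HW}, and its limit must still be matched with the
Dirichlet forms if one wants the theorem of \cite{LL}.

In this note the whole theorem is deduced from two elementary facts about a
single step of the $n$-point motion. The first (lemma \ref{step}) shows that
the discrete motion already has, exactly, the mixture structure that defines
the limiting Dirichlet form. No asymptotic study of the transition
probabilities is then needed. The second (lemma \ref{equi}) is an
equicontinuity bound, which allows the limit to be taken in the uniform norm.
This removes the spectral argument and all the work on initial laws.

Three ideas are kept from \cite{LL}: a Lipschitz bound obtained by coupling
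(the use of a coupling goes back to \cite{LR2}), the testing of the resolvent
equation against smooth functions, and the treatment of random measures
through their moments. No result of \cite{LL} is assumed, and nothing is used
about the sticky flow beyond its construction.

Section \ref{secbeta} deals with Beta matrices and contains the one-step
identity. The construction of sticky flows is recalled in section
\ref{secsticky}. The convergence theorem is stated and proved in section
\ref{seccv}.

\section{Beta matrices and Ewens partitions}\label{secbeta}
The circle $S^1=\R/\Z$ carries its Lebesgue measure $\lambda$ and its arc
distance $d$. On $(S^1)^n$ we use the distance $d(x,y)=\sum_i d(x_i,y_i)$. We
write $(c)_r=c(c+1)\cdots(c+r-1)$, with $(c)_0=1$. A real $a>0$ is fixed
throughout.

\subsection{The flow of Beta matrices}
For an integer $N\geq 2$, set
\[ h=\frac1{2N},\qquad b=\frac a{2N},\qquad T_N=h\Z/\Z\subset S^1 .\]
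The site $jh$ is called even or odd according to the parity of $j$. A point of
$(T_N)^n$ is called even (resp.\ odd) if all its coordinates are. Let
$T_N^{(n)}$ be the set of the $2N^n$ points that are even or odd, and
$\lambda_N^{(n)}$ the uniform law on this set.

Let $B_z$, $z\in T_N$, be independent Beta$(b,b)$ variables. They define a
random stochastic matrix $K$ by
\[ K(z,z+h)=B_z,\qquad K(z,z-h)=1-B_z .\]
Take independent copies $(K_i)_{i\in\Z}$ of $K$ and an independent Poisson
process $Z$ of rate $h^{-2}=4N^2$. The {\em flow of Beta matrices of parameter
$a$} is
\[ K_{N,s,t}=K_{Z(s)+1}\cdots K_{Z(t)},\qquad s\leq t. \]
The matrix $P_N^{(n)}=E(K^{\otimes n})$ exchanges even and odd points, and is
regarded as a transition matrix on $T_N^{(n)}$. The $n$-point motion has
semigroup
\[ P_{N,t}^{(n)}=E(K_{N,0,t}^{\otimes n})
   =\exp\big(th^{-2}(P_N^{(n)}-I)\big). \]
For $x\in T_N^{(n)}$ and $\sigma\in\{\pm1\}^n$, let $r_z^{\pm}$ be the
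cardinality of the set $I_z^{\pm}=\{i:\ x_i=z,\ \sigma_i=\pm1\}$. The formula
for the moments of a Beta law gives
\begin{equation}\label{trans}
P_N^{(n)}(x,x+h\sigma)
=\prod_{z\in T_N}E\big(B_z^{r_z^+}(1-B_z)^{r_z^-}\big)
=\prod_{z\in T_N}\frac{(b)_{r_z^+}\,(b)_{r_z^-}}{(2b)_{r_z^++r_z^-}} .
\end{equation}

\subsection{A stationary step of the $n$-point motion}
Let $\cP_n$ be the set of partitions of $\{1,\ldots,n\}$. For $c>0$ and
$r\geq0$,
\begin{equation}\label{ewens}
\sum_{\pi\in\cP_r}\ \prod_{J\in\pi}c\,(|J|-1)!=(c)_r .
\end{equation}
This follows by induction on $r$: the element $r+1$ either forms a new block,
which multiplies the product by $c$, or joins a block $J$, which multiplies it
by $|J|$, and these factors add up to $c+r$. In particular,
\[ p_\pi=\frac1{(a)_n}\prod_{J\in\pi}a\,(|J|-1)! \]
is a probability law on $\cP_n$, the Ewens law of parameter $a$.

The $|\pi|$ blocks of $\pi\in\cP_n$ are numbered in the order of their least
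elements. If $z$ is a vector with $|\pi|$ entries, $\phi_\pi(z)$ denotes the
vector with $n$ entries whose $i$-th entry is $z_j$ when $i$ lies in the
$j$-th block. For a function $f$ on $(S^1)^n$, set $f_\pi=f\circ\phi_\pi$.

\begin{lem}\label{step}
Let $\Pi$ be a random partition with law $(p_\pi)_{\pi\in\cP_n}$. Given $\Pi$,
let $U$ and $\eps$ be independent and uniform on $T_N^{(|\Pi|)}$ and
$\{\pm1\}^{|\Pi|}$ respectively. Set
\[ X=\phi_\Pi(U),\qquad Y=\phi_\Pi(U+h\eps). \]
Then $(X,Y)$ and $(Y,X)$ have the same law, and the conditional law of $Y$
given $X$ is $P_N^{(n)}(X,\cdot)$.
\end{lem}
\begin{proof}
Given $\Pi$, the involution $(U,\eps)\mapsto(U+h\eps,-\eps)$ preserves the
uniform law and exchanges $X$ and $Y$. This proves the first assertion.

Fix $x\in T_N^{(n)}$ and $\sigma\in\{\pm1\}^n$. The event
$\{\Pi=\pi,\ X=x,\ Y=x+h\sigma\}$ is empty unless each block of $\pi$ is
contained in one of the sets $I_z^\pm$. In that case it corresponds to exactly
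one value of $(U,\eps)$, and its probability is
\[ \frac{p_\pi}{2N^{|\pi|}\,2^{|\pi|}}
   =\frac1{2(a)_n}\prod_{J\in\pi}b\,(|J|-1)!\,. \]
Choosing such a $\pi$ amounts to choosing a partition of each $I_z^\pm$.
Hence, by (\ref{ewens}),
\[ P(X=x,\ Y=x+h\sigma)=\frac1{2(a)_n}\prod_{z\in T_N}(b)_{r_z^+}(b)_{r_z^-}.\]
Since $r_z^++r_z^-$ does not depend on $\sigma$, this is (\ref{trans})
multiplied by a positive factor independent of $\sigma$. The second assertion
follows.
\end{proof}

\rem This computation is that of the Blackwell--MacQueen urn \cite{BM}, with
directed edges as colours; see \cite{ST} for the classical link between such
urns and Dirichlet environments. The law of $X$ is the reversible measure
found in \cite{LL}. The point of the lemma is that the same decomposition
holds for the pair $(X,Y)$.

\section{Brownian sticky flows on $S^1$}\label{secsticky}
Let $m^{(n)}$ be the probability measure on $(S^1)^n$, and $\cE^{(n)}$ the
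form on $C^1((S^1)^n)$, given by
\begin{align*}
\int f\,dm^{(n)}&=\sum_{\pi\in\cP_n}p_\pi\int f_\pi\,d\lambda^{\otimes|\pi|},\\
\cE^{(n)}(f,g)&=\frac12\sum_{\pi\in\cP_n}p_\pi
\int\nabla f_\pi\cdot\nabla g_\pi\,d\lambda^{\otimes|\pi|}.
\end{align*}
Here and below, derivatives of $f_\pi$ are taken on $(S^1)^{|\pi|}$. The
measure $m^{(n)}$ has full support, since it dominates a positive multiple of
$\lambda^{\otimes n}$.

\begin{prop}[Le Jan and Raimond \cite{LR2,LR3}]\label{sticky}
Each form $\cE^{(n)}$ is closable in $L^2(m^{(n)})$, and the semigroup of its
closure is given by a Feller semigroup $(P_t^{(n)})_{t\geq 0}$ on $(S^1)^n$.
There is a stochastic flow of kernels $(K_{s,t})_{s\leq t}$ on $S^1$, in the
sense of \cite{LR1}, such that $E(K_{0,t}^{\otimes n})=P_t^{(n)}$ for all $n$
and $t$.
\end{prop}
This is, by definition, the {\em Brownian sticky flow of parameter
$\tau=\frac1{1+a}$}. Let us spell out two consequences of the definition.

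For $\alpha>0$, the domain $\cH^{(n)}\subset L^2(m^{(n)})$ of the closed form
is a Hilbert space for the product
$\cE^{(n)}_\alpha(f,g)=\cE^{(n)}(f,g)+\alpha\int fg\,dm^{(n)}$. The $C^1$
functions, hence also the $C^\infty$ functions, are dense in it. Thus (see
\cite[section 1.3]{FOT}), for continuous $f$, the resolvent
$\int_0^\infty e^{-\alpha t}P_t^{(n)}f\,dt$ is the only $u\in\cH^{(n)}$ such
that
\begin{equation}\label{weak}
\cE^{(n)}_\alpha(u,g)=\int fg\,dm^{(n)}
\quad\mbox{for every } g\in C^\infty((S^1)^n).
\end{equation}

Next, let $\nu$ be a probability measure on $(S^1)^\ell$ and
$M_t=\nu K_{0,t}^{\otimes\ell}$. The flow property gives
$M_{t+s}=M_tK_{t,t+s}^{\otimes\ell}$ a.s. As a flow has independent and
stationary increments, for $k\in\N^*$ and $g\in C((S^1)^{k\ell})$ we have
\begin{equation}\label{markov}
E\big(M_{t+s}^{\otimes k}(g)\ \big|\ M_r,\ r\leq t\big)
=M_t^{\otimes k}\big(P_s^{(k\ell)}g\big).
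\end{equation}
For the same reasons, (\ref{markov}) holds for the flow of Beta matrices, with
$P_{N,s}^{(k\ell)}$ on the right, when $\nu$ is carried by the even points or
by the odd points. Note that $M_t^{\otimes k}$ is then carried by
$T_N^{(k\ell)}$ at all times.

\section{Convergence theorem}\label{seccv}
\begin{theo}[Le Jan and Lemaire \cite{LL}]\label{main}
Let $\ell\in\N^*$. For each $N$, let $\nu_N$ be a probability measure carried
by the even points of $T_N^{(\ell)}$, or by its odd points. Suppose that
$\nu_N\to\nu$ weakly on $(S^1)^\ell$. Then, as $N\to\infty$:
\begin{itemize}
\item[(i)] for each $t\geq0$, the random measure
$\nu_NK_{N,0,t}^{\otimes\ell}$ converges in law to $\nu K_{0,t}^{\otimes\ell}$;
\item[(ii)] for each $t\geq 0$ and all $f,g\in C((S^1)^\ell)$,
\[ \int f\,P_{N,t}^{(\ell)}g\,d\nu_N\longrightarrow
   \int f\,P_t^{(\ell)}g\,d\nu\,; \]
\item[(iii)] the process $(\nu_NK_{N,0,t}^{\otimes\ell})_{t\geq0}$ converges
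to $(\nu K_{0,t}^{\otimes\ell})_{t\geq0}$ in the sense of finite dimensional
distributions.
\end{itemize}
\end{theo}
\rem Assertion (iii) is stated in \cite{LL} for $\ell=1$.
\medskip

The theorem will be deduced from the uniform convergence of the semigroups:
\begin{prop}\label{unif}
For every $n\in\N^*$, $f\in C((S^1)^n)$ and $T>0$,
\[ \sup_{t\leq T}\ \max_{x\in T_N^{(n)}}
   \big|P_{N,t}^{(n)}f(x)-P_t^{(n)}f(x)\big|\longrightarrow0
   \quad\mbox{as }N\to\infty. \]
\end{prop}
To prove it, we show that the functions $(t,x)\mapsto P_{N,t}^{(n)}f(x)$ are
equicontinuous, and then identify their limit points with lemma \ref{step}. In
the next two subsections $n$ is fixed, and the superscript $(n)$ is dropped
from $P_N$, $P_{N,t}$, $P_t$, $m$, $\cE$ and $\cH$.

\subsection{Equicontinuity of the discrete semigroups}
\begin{lem}\label{equi}
Let $f$ be $L$-Lipschitz on $(S^1)^n$. For $x,y\in T_N^{(n)}$ and $s,t\geq0$,
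\begin{equation}\label{modulus}
|P_{N,t}f(x)-P_{N,s}f(y)|\leq 3L\,d(x,y)+nL\sqrt{|t-s|}.
\end{equation}
\end{lem}
\begin{proof}
Let $W_1,\ldots,W_n$ be independent uniform variables on $[0,1]$, independent
of $(B_z)$. Set $\xi_i(z)=h$ if $W_i<B_z$ and $\xi_i(z)=-h$ otherwise. Each
$\xi_i(z)$ is centred, and $F(x)=(x_i+\xi_i(x_i))_{i\leq n}$ has law
$P_N(x,\cdot)$.

Suppose that $x$ and $y$ have the same parity. If $x_i=y_i$, then
$F(x)_i=F(y)_i$. Otherwise $\delta=d(x_i,y_i)\geq2h$, and by symmetry we may
assume $y_i=x_i+\delta$. Then $F(y)_i-F(x)_i$ is equal modulo $1$ to
$\delta+\xi_i(y_i)-\xi_i(x_i)$, which is nonnegative and has mean $\delta$.
Summing over $i$, we get
\[ E\,d(F(x),F(y))\leq d(x,y). \]
Moreover $F(x)$ and $F(y)$ have the same parity. So $P_N$ preserves the
property of being $L$-Lipschitz on each of the two parity classes, and so does
$P_{N,t}$, which is an average of powers of $P_N$.

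If $x$ and $y$ have opposite parities, then $d(x,y)\geq nh$. The translation
$\theta$ by $(h,\ldots,h)$ changes parity and commutes with $P_{N,t}$, so that
\[ |P_{N,t}f(x)-P_{N,t}f(y)|\leq\|f-f\circ\theta\|_\infty+L\,d(\theta x,y)
   \leq 3L\,d(x,y). \]

Finally, each coordinate of the $n$-point motion is a symmetric walk with
steps $\pm h$ and jump rate $h^{-2}$. The sum of its steps over a time $r$ has
variance $r$. Hence
$\|P_{N,t+r}f-P_{N,t}f\|_\infty\leq\|P_{N,r}f-f\|_\infty\leq nL\sqrt r$.
\end{proof}

\subsection{Proof of proposition \ref{unif}}
All the semigroups are contractions for the uniform norm, so we may assume
that $f$ is $L$-Lipschitz.

\paragraph{Extraction of a limit.}
Extend $P_{N,t}f$ to $(S^1)^n$ by McShane's formula \cite{McS}:
\[ v_N(t,x)=\min_{y\in T_N^{(n)}}\big(P_{N,t}f(y)+3L\,d(x,y)\big). \]
By lemma \ref{equi}, $v_N(t,\cdot)=P_{N,t}f$ on $T_N^{(n)}$, and $v_N$ has the
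modulus of continuity (\ref{modulus}) on the whole of $\R_+\times(S^1)^n$. The
$v_N$ are also uniformly bounded. By Ascoli's theorem, it suffices to show
that if $v_N\to v$ locally uniformly along a subsequence, then
$v(t,x)=P_tf(x)$.

Fix such a subsequence and $\alpha>0$, and set
\[ u_N=\int_0^\infty e^{-\alpha t}v_N(t,\cdot)\,dt,\qquad
   u=\int_0^\infty e^{-\alpha t}v(t,\cdot)\,dt. \]
Then $u$ is Lipschitz, $u_N\to u$ uniformly, and on $T_N^{(n)}$ we have the
resolvent equation
\begin{equation}\label{res}
f=\alpha u_N-h^{-2}(P_Nu_N-u_N).
\end{equation}

\paragraph{The limiting equation.}
Let $g\in C^\infty((S^1)^n)$ and let $(X,Y)$ be as in lemma \ref{step}. By
that lemma,
\[ E\big(P_Nu_N(X)g(X)\big)=E\big(u_N(Y)g(X)\big)=E\big(u_N(X)g(Y)\big). \]
Thus (\ref{res}) gives
\[ E\big(f(X)g(X)\big)
   =E\Big(u_N(X)\big[\alpha g(X)-h^{-2}(g(Y)-g(X))\big]\Big). \]
On $\{\Pi=\pi\}$ we have $g(Y)-g(X)=g_\pi(U+h\eps)-g_\pi(U)$. The signs
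$\eps_j$ are independent and centred. By Taylor's formula, the average of this
difference over $\eps$ is $\frac{h^2}2\Delta g_\pi(U)+O(h^3)$, uniformly in
$U$. Therefore
\[ \sum_\pi p_\pi\int f_\pi g_\pi\,d\lambda_N^{(|\pi|)}
   =\sum_\pi p_\pi\int (u_N)_\pi\big(\alpha g_\pi-\tfrac12\Delta g_\pi\big)\,
    d\lambda_N^{(|\pi|)}+O(h). \]
These integrals are Riemann sums and $u_N\to u$ uniformly, so in the limit
\begin{equation}\label{limit}
\int fg\,dm=\sum_\pi p_\pi\int u_\pi
\big(\alpha g_\pi-\tfrac12\Delta g_\pi\big)\,d\lambda^{\otimes|\pi|}.
\end{equation}

\paragraph{Identification of the limit.}
As $u$ is Lipschitz, convolution on $(S^1)^n$ provides smooth functions $w_j$
that converge uniformly to $u$ and have uniformly bounded gradients. The
sequence $(w_j)$ is then bounded in the Hilbert space $(\cH,\cE_\alpha)$ and
converges to $u$ in $L^2(m)$. Hence $u\in\cH$, and $w_j\to u$ weakly in $\cH$.
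Integration by parts on each torus $(S^1)^{|\pi|}$ shows that
$\cE_\alpha(w_j,g)$ is the right-hand side of (\ref{limit}) with $w_j$ in
place of $u$. Letting $j\to\infty$, we obtain
$\cE_\alpha(u,g)=\int fg\,dm$.

So $u$ solves (\ref{weak}), that is,
\[ \int_0^\infty e^{-\alpha t}v(t,x)\,dt=\int_0^\infty e^{-\alpha t}P_tf(x)\,dt \]
for $m$-almost every $x$. Both sides are continuous in $x$ and $m$ has full
support, so the equality holds for every $x$. Now $\alpha>0$ is arbitrary, and
$v(t,x)$ and $P_tf(x)$ are bounded and continuous in $t$. By uniqueness of
Laplace transforms, $v(t,x)=P_tf(x)$. \qed

\medskip
\rem As pointed out in \cite{LL}, smooth functions do not form a core for the
limiting generator. Only their density in $\cH$ has been used here: it
suffices because the limit $u$, being Lipschitz, belongs to $\cH$.

\subsection{Proof of theorem \ref{main}}
\paragraph{Assertion (ii).}
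By proposition \ref{unif}, replacing $P_{N,t}^{(\ell)}g$ by $P_t^{(\ell)}g$
changes $\int f\,P_{N,t}^{(\ell)}g\,d\nu_N$ by $o(1)$. The function
$f\,P_t^{(\ell)}g$ is continuous and $\nu_N\to\nu$ weakly, whence the result.

\paragraph{Assertions (i) and (iii).}
It is enough to prove (iii), which contains (i). Set
$M_{N,t}=\nu_NK_{N,0,t}^{\otimes\ell}$ and $M_t=\nu K_{0,t}^{\otimes\ell}$.
These variables take their values in the compact metrizable space $\cM$ of
probability measures on $(S^1)^\ell$. We show by induction on $r$ that, for
$0=t_0<\cdots<t_r$, the vector $(M_{N,t_0},\ldots,M_{N,t_r})$ converges in law
to $(M_{t_0},\ldots,M_{t_r})$. The case $r=0$ is the hypothesis.

Let $r\geq1$. By the Stone--Weierstrass theorem, it suffices to consider test
functions on $\cM^{r+1}$ of the form
\[ \Phi(\mu_0,\ldots,\mu_{r-1})\,\mu_r^{\otimes k}(g),\qquad
   \Phi\in C(\cM^r),\quad k\in\N^*,\quad g\in C((S^1)^{k\ell}), \]
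since they are stable under products, separate points and include the
constants. Write $s=t_r-t_{r-1}$, and let $\Phi_N$ and $\Phi_\infty$ be the
values of $\Phi$ at $(M_{N,t_j})_{j<r}$ and $(M_{t_j})_{j<r}$. Recall that
$M_{N,t_{r-1}}^{\otimes k}$ is carried by $T_N^{(k\ell)}$. The discrete
version of (\ref{markov}) and proposition \ref{unif} give
\begin{align*}
E\big(\Phi_N\,M_{N,t_r}^{\otimes k}(g)\big)
&=E\big(\Phi_N\,M_{N,t_{r-1}}^{\otimes k}(P_{N,s}^{(k\ell)}g)\big)\\
&=E\big(\Phi_N\,M_{N,t_{r-1}}^{\otimes k}(P_s^{(k\ell)}g)\big)+o(1).
\end{align*}
The last expectation is that of a fixed continuous function of
$(M_{N,t_j})_{j<r}$. By the induction hypothesis and (\ref{markov}), it
converges to
\[ E\big(\Phi_\infty\,M_{t_{r-1}}^{\otimes k}(P_s^{(k\ell)}g)\big)
   =E\big(\Phi_\infty\,M_{t_r}^{\otimes k}(g)\big). \]
This completes the induction and the proof of the theorem. \qed

\begin{thebibliography}{10}

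\bibitem{BM}
D.~{\sc Blackwell} and J.~B. {\sc MacQueen}.
\newblock Ferguson distributions via P\'olya urn schemes.
\newblock {\em Ann. Statist.}, 1:353--355, 1973.

\bibitem{FOT}
M.~{\sc Fukushima}, Y.~{\sc Oshima}, and M.~{\sc Takeda}.
\newblock {\em Dirichlet forms and symmetric Markov processes}.
\newblock Walter de Gruyter, 1994.

\bibitem{HW}
C.~{\sc Howitt} and J.~{\sc Warren}.
\newblock Consistent families of Brownian motions and stochastic flows of
kernels.
\newblock {\em Ann. Probab.}, 37:1237--1272, 2009.

\bibitem{LL}
Y.~{\sc Le Jan} and S.~{\sc Lemaire}.
\newblock Products of Beta matrices and sticky flows.
\newblock {\em Probab. Theory Relat. Fields}, 130:109--134, 2004.
arXiv:math/0307106.

\bibitem{LR2}
Y.~{\sc Le Jan} and O.~{\sc Raimond}.
\newblock Sticky flows on the circle.
\newblock arXiv:math/0211387, 2002.

\bibitem{LR1}
Y.~{\sc Le Jan} and O.~{\sc Raimond}.
\newblock Flows, coalescence and noise.
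\newblock {\em Ann. Probab.}, 32:1247--1315, 2004.

\bibitem{LR3}
Y.~{\sc Le Jan} and O.~{\sc Raimond}.
\newblock Sticky flows on the circle and their noises.
\newblock {\em Probab. Theory Relat. Fields}, 129:63--82, 2004.

\bibitem{McS}
E.~J. {\sc McShane}.
\newblock Extension of range of functions.
\newblock {\em Bull. Amer. Math. Soc.}, 40:837--842, 1934.

\bibitem{ST}
C.~{\sc Sabot} and L.~{\sc Tournier}.
\newblock Random walks in Dirichlet environment: an overview.
\newblock arXiv:1601.08219, 2016.

\bibitem{SSS}
E.~{\sc Schertzer}, R.~{\sc Sun}, and J.~M. {\sc Swart}.
\newblock Stochastic flows in the Brownian web and net.
\newblock {\em Mem. Amer. Math. Soc.}, 227(1065), 2014. arXiv:1011.3895.

\end{thebibliography}
\end{document}
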